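\documentclass[12pt,centertags,tbtags]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aop}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cone}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diw}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp uniqueness conditions for non-coercive problems]
{Sharp uniqueness conditions for nonlinear and non-coercive elliptic problems
with integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the uniqueness of renormalized solutions of
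\[
\begin{cases}
\lambda(x,u)-\diw\big(\aop(x,u,Du)+\Phi(x,u)\big)=f&\text{in }\Omega,\\
\big(\aop(x,u,Du)+\Phi(x,u)\big)\cdot\mathbf n=0&\text{on }\Gamma_n,\\
u=0&\text{on }\Gamma_d,
\end{cases}
\]
where $f\in L^1(\Omega)$ and $\lambda$ is nondecreasing, possibly zero. For a
strongly monotone field $\aop(x,\xi)$ of $p$-Laplace type and $1<p\le2<N$, Ben
Cheikh Ali and Guib\'e proved uniqueness when the Lipschitz constant of $\Phi$
grows like $|u|^\gamma$ with $\gamma<p-3/2$. We remove every restriction on this
growth, and replace the Lipschitz condition by a local Osgood condition,
whenever $\aop$ is Lipschitz continuous along rays in $\xi$. This covers the
$p$-Laplacian. Without the radial condition we find the exact range of
exponents for $1<p\le 2$: uniqueness always holds if and only if $\gamma<p-3/2$
when $p<N$, and if and only if $\gamma\le1$ when $p=N=2$.
\end{abstract}

\maketitle

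\section{Introduction}

This paper is concerned with the mixed problem
\begin{align}
\lambda(x,u)-\diw\big(\aop(x,u,Du)+\Phi(x,u)\big)&=f\quad\text{in }\Omega,
\label{P1}\\
\big(\aop(x,u,Du)+\Phi(x,u)\big)\cdot\mathbf n&=0\quad\text{on }\Gamma_n,
\label{P2}\\
u&=0\quad\text{on }\Gamma_d.\label{P3}
\end{align}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded connected Lipschitz open set
with outer normal $\mathbf n$. Its boundary is the disjoint union of $\Gamma_n$
and of a set $\Gamma_d$ of positive surface measure. The field $\aop(x,s,\xi)$
is monotone in $\xi$ and grows like $|\xi|^{p-1}$, with $1<p\le N$. The function
$\lambda(x,\cdot)$ is nondecreasing, $|\Phi(x,s)|\le b(x)(1+|s|)^{p-1}$ with $b$
of critical summability and arbitrary size, and $f\in L^1(\Omega)$.

When $\aop$ does not depend on $s$, Ben Cheikh Ali and Guib\'e \cite{BG} proved
that a renormalized solution exists, and they gave two uniqueness theorems. If
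$\lambda(x,\cdot)$ is strictly increasing, it is enough that $\Phi(x,\cdot)$ be
locally Lipschitz \cite[Theorem 4.1]{BG}. The difficult case is that of a
degenerate $\lambda$, for instance $\lambda\equiv0$. For it,
\cite[Theorem 4.2]{BG} assumes that $1<p\le2<N$, that $\aop$ is strongly
monotone, and that
\begin{equation}\label{lip}
|\Phi(x,s)-\Phi(x,t)|\le L\,b(x)\,|s-t|\,(1+|s|+|t|)^\gamma
\qquad\forall s,t\in\R,
\end{equation}
with $\gamma<p-3/2$. We determine whether such a global condition is needed.

For solutions of finite energy the basic methods are due to Artola \cite{Ar},
Carrillo and Chipot \cite{CC}, Chipot and Michaille \cite{CM}, and Boccardo,
Gallou\"et and Murat \cite{BGM}. Osgood-type moduli already appear in this
literature, and \cite{BGM} shows that uniqueness can fail for degenerate
operators with $p>2$. Later results on unbounded solutions of non-coercive
equations keep a power bound like \eqref{lip}: see \cite{GM} and \cite{BBC} for
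finite energy, and \cite{BeGM} for the Neumann problem with $L^1$ data. In
\cite{BeGM} the exponent $p-3/2$ appears again, and it is increased only when
$b$ is more summable. More is known about the dependence of the principal part
on $u$. Porretta \cite{Po} allowed rapidly growing Lipschitz constants for
$\aop=A(x,s)\xi$. Local Lipschitz conditions were then reached, by a change of
unknown adapted to these constants, by Guib\'e \cite{Gu} and in \cite{DFG,FG}.
These papers are the closest precedents of Theorem \ref{thA}, which overlaps
with them for Lipschitz moduli and operators that are homogeneous in $\xi$.

The answer turns out to depend on the regularity of $\aop$ along the rays
$t\mapsto t\xi$.
\begin{itemize}
\item If $\aop$ is strongly monotone and Lipschitz continuous along rays, no
global condition is needed. A local Osgood condition in $s$, on both $\aop$ and
$\Phi$, gives the comparison principle for every nondecreasing $\lambda$
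(Theorem \ref{thA}). This holds in every dimension for $1<p\le2$, and for
non-degenerate operators when $p>2$. The Osgood condition is optimal.
\item For general strongly monotone fields $\aop(x,\xi)$ and $1<p\le2$,
condition \eqref{lip} implies uniqueness if and only if
\begin{equation}\label{range}
\gamma<p-\tfrac32\quad\text{when }p<N,\qquad\qquad
\gamma\le1\quad\text{when }p=N=2
\end{equation}
(Theorems \ref{thB} and \ref{thD}). The counterexamples are arbitrarily small
perturbations of the $p$-Laplacian. They also show that Lipschitz continuity
along rays cannot be weakened to H\"older continuity of any order less than one.
\item If $\aop$ is only monotone, the local Osgood condition gives uniqueness
for all but countably many data on each line $f+tg$ with $g>0$, for every $p$
(Theorem \ref{thC}).
\end{itemize}
To our knowledge, no counterexample with locally Lipschitz $\Phi$ and strongly
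monotone $\aop$ was known for $p\le2$. Note also that in the case $p=N=2$,
which is excluded from \cite[Theorem 4.2]{BG}, the threshold is $1$ and not
$p-3/2$.

The paper is arranged as follows. Section 2 contains the hypotheses, the notion
of solution and an identity for the difference of two fluxes. The uniqueness
theorems are proved in Section 3, and the counterexamples are built in
Section 4.

\section{Assumptions and definitions}

\subsection{Notations and hypotheses}

We write $W^{1,q}_{\Gamma_d}(\Omega)$ for the functions of $W^{1,q}(\Omega)$
whose trace vanishes on $\Gamma_d$. Poincar\'e's inequality holds in this space
for $1\le q<\infty$. We set
\[
T_k(s)=\max(-k,\min(s,k)),\qquad h_n(s)=\min\big(1,(2-|s|/n)^+\big).
\]
An \emph{Osgood modulus} is a continuous nondecreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$, $\omega(t)\ge t$ and
$\int_0^1dt/\omega(t)=\infty$. The requirement $\omega(t)\ge t$ is harmless.
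Indeed the integral diverges if and only if $\sum_j2^{-j}/\omega(2^{-j})$ does,
and this is unaffected when $\omega(t)$ is replaced by $\max(\omega(t),t)$.

Let $\aop$, $\lambda$ and $\Phi$ be Carath\'eodory functions, $1<p\le N$ and
$\alpha>0$. We assume that for each $k>0$ there are $\beta_k>0$, a function
$d_k\ge1$ in $L^{p'}(\Omega)$ and an Osgood modulus $\omega_k$ such that, for
a.e.\ $x$, all $\xi,\eta\in\R^N$ and all $s,t\in[-k,k]$,
\begin{gather}
\aop(x,s,\xi)\cdot\xi\ge\alpha|\xi|^p;\label{H1}\\
\big(\aop(x,s,\xi)-\aop(x,s,\eta)\big)\cdot(\xi-\eta)\ge0;\label{H2}\\
|\aop(x,s,\xi)|\le\beta_k\big(d_k(x)+|\xi|^{p-1}\big);\label{H3}\\
\lambda(x,\cdot)\text{ is nondecreasing},\quad\lambda(x,0)=0,\quad
|\lambda(x,s)|\le\beta_k;\label{H4}\\
|\Phi(x,s)|\le b(x)(1+|s|)^{p-1},\label{H5}
\end{gather}
where
\begin{equation}\label{H6}
b\in L^{\frac N{p-1}}(\Omega)\ \text{ if }p<N,\qquad
(1+b)^{\frac N{N-1}}\ln^{N-1}(1+b)\in L^1(\Omega)\ \text{ if }p=N;
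\end{equation}
and
\begin{equation}\label{H7}
|\aop(x,s,\xi)-\aop(x,t,\xi)|+|\Phi(x,s)-\Phi(x,t)|
\le\omega_k(|s-t|)\big(d_k(x)+|\xi|^{p-1}\big).
\end{equation}
Nothing is assumed on the way $\beta_k$, $d_k$ and $\omega_k$ depend on $k$.

\subsection{Definition of a renormalized solution}

If $u$ is finite a.e.\ and all the $T_k(u)$ lie in $W^{1,p}(\Omega)$, then $Du$
is defined by $DT_k(u)=\one_{\{|u|<k\}}Du$, and we put
$F_u=\aop(x,u,Du)+\Phi(x,u)$. We use the notion of solution of
\cite[Definition 2.2]{BG}.

\begin{definition}
A measurable function $u$, finite a.e., is a \emph{renormalized solution} of
\eqref{P1}--\eqref{P3} with datum $f\in L^1(\Omega)$ if
$T_k(u)\in W^{1,p}_{\Gamma_d}(\Omega)$ for all $k>0$,
\begin{equation}\label{D1}
\lim_{n\to\infty}\frac1n\int_{\{|u|<n\}}\aop(x,u,Du)\cdot Du\,dx=0,
\end{equation}
and
\begin{equation}\label{D2}
\int_\Omega\big(\lambda(x,u)-f\big)h(u)\varphi\,dx
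+\int_\Omega F_u\cdot D\big(h(u)\varphi\big)\,dx=0
\end{equation}
for all compactly supported $h\in W^{1,\infty}(\R)$ and all
$\varphi\in W^{1,p}_{\Gamma_d}(\Omega)\cap L^\infty(\Omega)$.
\end{definition}

If $\aop$ does not depend on $s$ and \eqref{H1}--\eqref{H6} hold, such a
solution exists for every $f\in L^1(\Omega)$ by \cite[Theorem 3.1]{BG}.

\subsection{Properties of renormalized solutions}

Summing over the sets $\{2^i\le\varrho<2^{i+1}\}$ shows that, for measurable
functions $e\ge0$ and $1\le\varrho<\infty$,
\begin{equation}\label{dyadic}
\int_{\{\varrho\le k\}}e\,dx=O(k)\quad\Longrightarrow\quad
e\varrho^{-\tau}\in L^1(\Omega)\ \text{ for all }\tau>1.
\end{equation}
The first lemma is essentially in \cite[Section 2.3]{BG}.

\begin{lemma}\label{basic}
Assume \eqref{H1}--\eqref{H6} and let $u$ be a renormalized solution. Then
$\lambda(x,u)\in L^1(\Omega)$ and
\begin{equation}\label{energy}
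\int_{\{|u|\le k\}}\Big(|Du|^p+b^{p'}(1+|u|)^p+|F_u\cdot Du|\Big)dx=o(k)
\quad\text{as }k\to\infty.
\end{equation}
If $p=N=2$, then $u\in W^{1,1}(\Omega)\cap L^2(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{H6} we have
$\int_\Omega b^{p'}|\varphi|^p\,dx\le C\int_\Omega|D\varphi|^p\,dx$ on
$W^{1,p}_{\Gamma_d}(\Omega)$. This follows from the inequalities of H\"older and
Sobolev if $p<N$, and from those of Young and Trudinger if $p=N$. With
$\varphi=T_k(u)$, \eqref{energy} follows from \eqref{H1}, \eqref{H5} and
\eqref{D1}. Next take $h=h_n$ and $\varphi=T_1(u)$ in \eqref{D2}. By
\eqref{energy} and Fatou's lemma, $\lambda(x,u)T_1(u)$ is integrable, and so is
$\lambda(x,u)$ by \eqref{H4}. If $p=N=2$, \eqref{dyadic} gives
$|Du|^2(1+|u|)^{-3/2}\in L^1(\Omega)$. Thus
$(1+|u|)^{1/4}\in H^1(\Omega)\subset L^8(\Omega)$, and $Du$ is integrable by the
Cauchy--Schwarz inequality.
\end{proof}

Until the end of Section 3, $u$ and $v$ are renormalized solutions with data $f$
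and $g$, and
\[
w=u-v,\qquad G=F_u-F_v,\qquad\Omega_k=\{|u|\le k,\ |v|\le k\}.
\]
Let $S$ be Lipschitz, and constant on $(-\infty,0]$ and on $[1,\infty)$. On
$\{|u|\le k\}\cup\{|v|\le k\}$ the function $S(w)$ coincides with
$S(T_{k+2}(u)-T_{k+2}(v))\in W^{1,p}(\Omega)$. Its gradient there is $S'(w)Dw$,
which vanishes outside $\Omega_{k+1}$. This is the meaning of $S(w)$ in all the
test functions below.

Given an Osgood modulus $\omega$, define $t_j\downarrow0$ by $t_0=1$ and
$\int_{t_{j+1}}^{t_j}dt/\omega=1$. Put
$\bar\omega_j(t)=\omega(\max(t,t_{j+1}))$ and
\begin{equation}\label{Sj}
S_j(t)=\int_{-\infty}^t\frac{\one_{(t_{j+1},t_j)}(s)}{\bar\omega_j(s)}\,ds,
\qquad
\Theta_j(t)=\int_t^\infty\frac{\one_{(0,t_j)}(s)}{\bar\omega_j(s)^2}\,ds.
\end{equation}
Then $0\le S_j\le1$ and $S_j\to\one_{(0,\infty)}$. Since
$\int_0^{t_j}ds/\bar\omega_j\le2$, we have
\begin{equation}\label{Sjb}
\omega\le\bar\omega_j,\qquad 0\le S_j'\le1/\bar\omega_j,\qquad
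0\le\Theta_j\le2/\bar\omega_j\qquad\text{on }(0,t_j).
\end{equation}

For solutions of finite energy, identities of the following kind go back to
\cite{CC,CM}. The order of the limits in the proof is that of
\cite[Theorem 4.1]{BG}.

\begin{proposition}\label{flux}
Assume \eqref{H1}--\eqref{H7} and $f\le g$. Then $f=g$ and
$\lambda(x,u)=\lambda(x,v)$ a.e.\ on $\{w>0\}$. Moreover
\begin{equation}\label{div0}
\int_{\{w>0\}}G\cdot D\varphi\,dx=0
\end{equation}
for every $\varphi\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ such that, for some
$l$, $D\varphi=0$ a.e.\ on $\{w>0\}\setminus\Omega_l$.
\end{proposition}

\begin{proof}
Suppose first that $\varphi\ge0$. Fix $n\ge\max(l,1)$, put $k=2n+1$, and let
$S_j$ correspond to $\omega_k$. Use $h_n$ and $\varphi S_j(w)$ in the
formulations \eqref{D2} for $u$ and $v$, and subtract. By \eqref{energy}, the
terms containing $h_n'$ are bounded by a number $\eps_n$ which is independent of
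$j$ and tends to $0$. With $G_n=h_n(u)F_u-h_n(v)F_v$ we get
\begin{multline*}
\int_\Omega\Big[\big(\lambda(x,u)-f\big)h_n(u)-\big(\lambda(x,v)-g\big)h_n(v)\Big]
\varphi S_j(w)\,dx\\
+\int_\Omega S_j(w)\,G_n\cdot D\varphi\,dx
+\int_{\Omega_k\cap\{0<w<t_j\}}\varphi S_j'(w)\,G_n\cdot Dw\,dx\le\eps_n .
\end{multline*}
Write $G_n=h_n(u)G+(h_n(u)-h_n(v))F_v$. On $\Omega_k\cap\{0<w<t_j\}$ we have
$|h_n(u)-h_n(v)|\le w\le\omega_k(w)$, so \eqref{H2}, \eqref{H7} and \eqref{Sjb}
give
\[
S_j'(w)\,G_n\cdot Dw\ge-\big(d_k+|Dv|^{p-1}+|F_v|\big)|Dw|.
\]
The right-hand side is integrable on $\Omega_k$, and the sets $\{0<w<t_j\}$
decrease to the empty set. Hence the third integral has a nonnegative lower
limit as $j\to\infty$. Letting $j\to\infty$ and then $n\to\infty$, we obtain
\[
\int_{\{w>0\}}\big(\lambda(x,u)-\lambda(x,v)+g-f\big)\varphi\,dx
+\int_{\{w>0\}}G\cdot D\varphi\,dx\le0 .
\]
The choice $\varphi=1$ proves the first assertion. For general $\varphi$, apply
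the inequality to $\|\varphi\|_\infty\pm\varphi$.
\end{proof}

\begin{lemma}\label{crit}
Suppose that for every $n$ there are Lipschitz functions $S_j:\R\to[0,1]$, equal
to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, such that $S_j\to1$
pointwise on $(0,\infty)$ and $\int_\Omega h_n(u)|DS_j(w)|\,dx\to0$. Then
$u\le v$ a.e.
\end{lemma}

\begin{proof}
Apply Poincar\'e's inequality in $W^{1,1}_{\Gamma_d}(\Omega)$ to $h_n(u)S_j(w)$
and let $j\to\infty$. This gives
\[
\int_{\{w>0\}}h_n(u)\,dx\le\frac Cn\int_{\{|u|<2n\}}|Du|\,dx ,
\]
with $C$ independent of $n$. By \eqref{energy} the right-hand side tends to $0$.
\end{proof}

\section{Uniqueness results}

We use two further conditions, both local in $s$. The first is strong
monotonicity: for every $k$ there is $\alpha_k>0$ such that, for $|s|\le k$,
\begin{equation}\label{SM}
\big(\aop(x,s,\xi)-\aop(x,s,\eta)\big)\cdot(\xi-\eta)
\ge\alpha_k(1+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
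\end{equation}
For $p\le2$ this is weaker than the monotonicity assumed in
\cite[Theorem 4.2]{BG}. The second is Lipschitz continuity along rays: for
$|s|\le k$ and $|t-1|\le1/2$,
\begin{equation}\label{RL}
|\aop(x,s,t\xi)-\aop(x,s,\xi)|\le\beta_k|t-1|\big(d_k(x)+|\xi|^{p-1}\big).
\end{equation}

\begin{theorem}\label{thA}
Assume \eqref{H1}--\eqref{H7}, \eqref{SM} and \eqref{RL}. If $p>2$, assume also
that $d_k\in L^2(\Omega)$ for all $k$. Then $f\le g$ implies $u\le v$ a.e. In
particular \eqref{P1}--\eqref{P3} has at most one renormalized solution, and
exactly one if $\aop$ does not depend on $s$.
\end{theorem}

The next theorem does without \eqref{RL}. For $N>2$ its uniqueness statement is
essentially \cite[Theorem 4.2]{BG}; the main new case is $p=N=2$.

\begin{theorem}\label{thB}
Let $1<p\le2$ and let $\aop$ be independent of $s$. Assume
\eqref{H1}--\eqref{H6}, \eqref{SM}, and \eqref{lip} with $\gamma$ as in
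\eqref{range}. Then $f\le g$ implies $u\le v$ a.e., and \eqref{P1}--\eqref{P3}
has exactly one renormalized solution.
\end{theorem}

The last one needs neither \eqref{SM} nor \eqref{RL}. Its first part contains
\cite[Theorem 4.1]{BG}.

\begin{theorem}\label{thC}
Assume \eqref{H1}--\eqref{H7}.
\begin{enumerate}
\item[(i)] If $f<g$ a.e., or if $f\le g$ and $\lambda(x,\cdot)$ is strictly
increasing, then $u\le v$ a.e.
\item[(ii)] Let $f,g\in L^1(\Omega)$ with $g>0$ a.e. For all $t\in\R$ outside a
countable set, there is at most one renormalized solution with datum $f+tg$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{RL} follows from \eqref{H3} if $\aop(x,s,\cdot)$ is positively
homogeneous of degree $p-1$. It asks for no regularity in directions transverse
to $\xi$. Conditions \eqref{SM} and \eqref{RL} hold for $A(x,s)\xi$ with $A$
bounded and elliptic, for $|\xi|^{p-2}\xi$ and $(|\xi_i|^{p-2}\xi_i)_{i\le N}$
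when $p\le2$, and for $(1+|\xi|^2)^{(p-2)/2}\xi$ when $p\ge2$. For example, when
$p\le2$ and $|c|$ satisfies \eqref{H6}, Theorem \ref{thA} applies to
\[
-\Delta_pu-\diw\big(c(x)(1+|u|)^{p-1}\sin(e^{e^u})\big)=f .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thA}]
Since \eqref{div0} does not require $\varphi$ to vanish on $\Gamma_d$, we can
derive from it a logarithmic estimate of Caccioppoli type in which the cut-off
level of $u$ stays fixed. Fix $n$, and put $k=2n+1$ and $\omega=\omega_k$.
Constants may depend on $n$, but not on $j$.

\emph{Step 1.} On $\Omega_k$ define
\begin{gather*}
\delta=\aop(x,u,Du)-\aop(x,u,Dv),\qquad\Delta=\delta\cdot Dw,\\
R=d_k+|Du|^{p-1}+|Dv|^{p-1},\qquad E=R^2(1+|Du|+|Dv|)^{2-p}.
\end{gather*}
Then $E\in L^1(\Omega_k)$. For $p\le2$ this is H\"older's inequality, as
$2/p'+(2-p)/p=1$. For $p>2$ we have $E\le C(d_k^2+|Du|^p+|Dv|^p)$. Since
$d_k\ge1$, conditions \eqref{H3}, \eqref{SM} and \eqref{H7} give
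\begin{equation}\label{A1}
\begin{gathered}
R(|Du|+|Dv|)\le CE,\qquad\Delta\le CE,\\
R|Dw|\le C\sqrt{\Delta E},\qquad|G-\delta|\le\omega(|w|)R .
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{A2}
|\delta\cdot Du|\le C\sqrt{\Delta E}.
\end{equation}
For $|\tau|\le1/2$, write \eqref{H2} for the vectors $(1+\tau)Du$ and $Dv$:
\[
0\le\Delta+\tau\,\delta\cdot Du
+\big(\aop(x,u,(1+\tau)Du)-\aop(x,u,Du)\big)\cdot(Dw+\tau Du).
\]
By \eqref{RL} and \eqref{A1} the last term is at most
$C|\tau|\sqrt{\Delta E}+C\tau^2E$. Using both signs of $\tau$ we find
$|\tau||\delta\cdot Du|\le C(\Delta+\tau^2E)$. If $\Delta>0$, take
$|\tau|=c\sqrt{\Delta/E}$, with a constant $c$ so small that $|\tau|\le1/2$.
If $\Delta=0$, then $Dw=0$ and $\delta=0$. This proves \eqref{A2}.
Consequently, on $\Omega_k\cap\{w>0\}$,
\begin{equation}\label{A3}
G\cdot Dw\ge\Delta-C\omega(w)\sqrt{\Delta E},\qquad
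|G\cdot Du|\le C\sqrt{\Delta E}+C\omega(w)E .
\end{equation}

\emph{Step 2.} Let $S_j$ and $\Theta_j$ be given by \eqref{Sj}, and put
\[
Q_j=\Omega_k\cap\{0<w<t_j\},\qquad m_j=\int_{Q_j}E\,dx,\qquad
X_j=\int_{Q_j}\frac{h_n(u)^2\Delta}{\bar\omega_j(w)^2}\,dx .
\]
Then $X_j<\infty$ and $m_j\to0$. The choice $\varphi=h_n(u)^2\Theta_j(w)$ in
\eqref{div0} gives
\[
\int_{Q_j}h_n(u)^2\,\frac{G\cdot Dw}{\bar\omega_j(w)^2}\,dx
=2\int_{Q_j}h_n(u)h_n'(u)\Theta_j(w)\,G\cdot Du\,dx .
\]
By \eqref{A3}, \eqref{Sjb} and the Cauchy--Schwarz inequality,
$X_j\le C\sqrt{X_jm_j}+Cm_j$. Hence $X_j\le Cm_j$. Finally $R\ge1$, so
\eqref{A1} and \eqref{Sjb} yield
\[
\int_\Omega h_n(u)|DS_j(w)|\,dx
\le C\int_{Q_j}\frac{h_n(u)\sqrt{\Delta E}}{\bar\omega_j(w)}\,dx
\le C\sqrt{X_jm_j}\longrightarrow0 .
\]
Lemma \ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Since $b\in L^{p'}(\Omega)$, condition \eqref{H7} holds and Proposition
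\ref{flux} applies.

\emph{Step 1.} Put $\varrho=1+|u|+|v|$, $\sigma=(1+|Du|+|Dv|)^{p-2}$ and
\[
e=d_1^{p'}+|Du|^p+|Dv|^p+b^{p'}\varrho^p .
\]
Then $|G|\le Ce^{1/p'}$, and $\int_{\Omega_k}e\,dx=o(k)$ by \eqref{energy}. On
$\{0<w<1\}$ let $z=-\ln w$; a condition on $z$ will always include $0<w<1$. From
\eqref{SM}, \eqref{lip} and Young's inequality we get, on this set,
\begin{equation}\label{B1}
\frac{G\cdot Dw}{w^2}\ge c\,\sigma|Dz|^2-C\frac{b^2\varrho^{2\gamma}}\sigma
\ge c\,\sigma|Dz|^2-Ce\varrho^{2\gamma-2p+2}.
\end{equation}
For an integer $J\ge1$ let
$\Theta(t)=\int_t^\infty\one_{(2^{-J},1)}(s)s^{-2}ds$, so that
$0\le\Theta\le2^J$. Taking $\varphi=h_m(u)\Theta(w)$ in \eqref{div0} gives
\begin{equation}\label{B2}
\int_{\{|u|<m,\ z<J\ln2\}}\sigma|Dz|^2dx
\le C\int_{\Omega_{2m+1}}\Big(\varrho^{2\gamma-2p+2}+\frac{2^J}m\Big)e\,dx .
\end{equation}

It is enough to find, for each $n$, bounded Borel sets $I^J\subset(0,\infty)$
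such that
\begin{equation}\label{B3}
\lim_{J\to\infty}|I^J|=\infty,\qquad
\sup_J\int_{\{|u|<2n,\ z\in I^J\}}\sigma|Dz|^2dx<\infty .
\end{equation}
Indeed, let $S_J(t)=|I^J\cap(-\ln t,\infty)|/|I^J|$ for $t>0$, and $S_J(t)=0$
for $t\le0$. These functions are Lipschitz and tend to $1$ on $(0,\infty)$.
Since $1/\sigma\in L^1(\Omega_{2n+1})$, we have
\[
\int_\Omega h_n(u)|DS_J(w)|\,dx\le\frac1{|I^J|}
\int_{\{|u|<2n,\ z\in I^J\}}|Dz|\,dx\le\frac{C_n}{|I^J|},
\]
and Lemma \ref{crit} applies.

If $\gamma<p-3/2$, then $e\varrho^{2\gamma-2p+2}\in L^1(\Omega)$ by
\eqref{dyadic}. Letting $m\to\infty$ in \eqref{B2} gives \eqref{B3} with
$I^J=(0,J\ln2)$. From now on $p=N=2$, so that $\sigma=1$, and we may take
$\gamma=1$. We shall discard the levels of $z$ whose level curves run from the
region where $|u|$ is small to the region where it is large.

\emph{Step 2.} By Lemma \ref{basic}, $G$ is integrable. Take
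$\varphi=\phi\,h_m(u)h_m(v)$ in \eqref{div0}, with $\phi\in C_c^\infty(\R^2)$.
The terms containing $h_m'$ are $O(m^{-1}\int_{\Omega_{2m}}e\,dx)$ and tend to
$0$. So $G\one_{\{w>0\}}$, extended by zero, is divergence free in $\R^2$, and
there is $\psi\in W^{1,1}_{\rm loc}(\R^2)$ with
\[
\one_{\{w>0\}}G\cdot\xi=\det(D\psi,\xi)\qquad\forall\xi\in\R^2 .
\]
As $\Omega$ is Lipschitz, $\R^2\setminus\overline\Omega$ has finitely many
components $O_l$, with disjoint closures. On $O_l$ the function $\psi$ equals a
constant $c_l$.

Let $\chi_l$ be smooth, equal to $1$ near $\overline{O_l}$ and to $0$ near the
closures of the other components. By Sard's theorem, $(0,1)$ contains an
interval of regular values of $\chi_l$. For a.e.\ $s$ in this interval, the
restriction of $u\in W^{1,1}(\Omega)$ to the compact curve
$\{\chi_l=s\}\subset\Omega$ is of class $W^{1,1}$, hence bounded. So there are
$k_0\ge1$ and Borel sets $E_l\subset(0,1)$ of positive measure such that
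$|u|\le k_0$ a.e.\ on $\{\chi_l\in E_l\}$. The function
$\psi_l=|E_l\cap(-\infty,\chi_l)|/|E_l|$ is Lipschitz. Its gradient has compact
support in $\Omega$ and vanishes a.e.\ on $\{|u|>k_0\}$. For every integer
$M>\max_l|c_l|$,
\[
\psi^M=T_M(\psi)-\sum_lc_l\psi_l\in W_0^{1,1}(\Omega)\cap L^\infty(\Omega).
\]

\emph{Step 3.} Up to a null set, $\{0<w<1\}$ is a countable disjoint union of
compact sets on each of which the map $(|u|,z)$ is Lipschitz \cite[3.1.8]{Fe}.
Let $\B\subset\R^2$ be the union of their images, and
$\B_k=\{t:(k,t)\in\B\}$. By the area formula \cite[3.2.5]{Fe}, for every Borel
set $I$,
\begin{equation}\label{B4}
\int_0^m|\B_k\cap I|\,dk\le\int_{\{|u|<m,\ z\in I\}}|Du||Dz|\,dx .
\end{equation}
We claim that a.e.\ $k>k_0$ has the following property:
\begin{equation}\label{B5}
\int_{\{|u|<k,\ z\in I\}}|Dz|^2dx\le C\int_{\Omega_{k+1}}e\,dx
\quad\text{for all bounded Borel sets }I\subset(0,\infty)\setminus\B_k .
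\end{equation}

Let $\zeta\in C^1([0,\infty))$ have compact support and be constant on
$[0,k_0]$. Let $I\subset(0,\infty)$ be a bounded interval, and
$\Theta(t)=\int_0^{t^+}\one_I(-\ln s)s^{-2}ds$. Choose $m$ such that $\zeta=0$
on $[m-1,\infty)$, and put $\vartheta=\Theta(T_{2m+2}(u)-T_{2m+2}(v))\in
H^1(\Omega)$. We have $\int_\Omega\det(D\phi,D\vartheta)\,dx=0$ for every
$\phi\in H_0^1(\Omega)$, and also for $\phi=\psi_l$, because $D\psi_l$ has
compact support. The function $\psi^M\zeta(|u|)h_m(v)$ belongs to
$H_0^1(\Omega)$, since $G\in L^2(\Omega_{2m})$. Moreover
$\zeta(|u|)D\psi_l=\zeta(0)D\psi_l$. Combining these facts we get
\begin{align*}
\int_{\{z\in I,\ |\psi|<M\}}\zeta(|u|)\frac{G\cdot Dw}{w^2}\,dx
&=\int_{\{z\in I\}}\zeta'(|u|)\frac{\psi^M}w\det(D|u|,Dz)\,dx\\
&=\int_0^\infty\zeta'(k)\int_I\Psi_M(k,t)\,dt\,dk .
\end{align*}
The last equality is the area formula again. The function $\Psi_M$ does not
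depend on $\zeta$ or $I$, is integrable on bounded sets, and vanishes outside
$\B$. Now $\zeta(|u|)=-\int_{|u|}^\infty\zeta'(k)\,dk$, and $\zeta'$ can be any
element of $C_c(k_0,\infty)$. Hence, for a.e.\ $k>k_0$,
\[
\int_{\{|u|<k,\ z\in I,\ |\psi|<M\}}\frac{G\cdot Dw}{w^2}\,dx
=-\int_I\Psi_M(k,t)\,dt
\]
simultaneously for all $M$ and all intervals $I$ with rational endpoints. Both
sides are measures in $I$, so the equality holds for all bounded Borel sets. If
$I\cap\B_k=\emptyset$, the right-hand side is zero. Letting $M\to\infty$ and
using \eqref{B1}, we obtain \eqref{B5}.

\emph{Step 4.} Put $\eps_i=2^{-i}\int_{\Omega_{2^{i+2}}}e\,dx$, so that
$\eps_i\to0$. Fix $i_0$ with $2^{i_0}\ge\max(2n,k_0)$, and let $J>i_0$. We
construct Borel sets $I_J\supset I_{J-1}\supset\dots\supset I_{i_0}$ such that
\begin{equation}\label{B6}
\int_{\{|u|<2^i,\ z\in I_i\}}|Dz|^2dx\le C_02^i\eps_i ,
\end{equation}
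where $C_0$ is twice the larger of the constants in \eqref{B2} and \eqref{B5}.
For $I_J=(0,J\ln2)$ this is \eqref{B2} with $m=2^J$. Suppose that \eqref{B6}
holds for some $i>i_0$. By \eqref{B4} and the Cauchy--Schwarz inequality,
\[
\int_{2^{i-1}}^{2^i}|\B_k\cap I_i|\,dk\le\sqrt{C_0}\,2^i\eps_i .
\]
So some $k\in(2^{i-1},2^i)$ satisfies both \eqref{B5} and
$|\B_k\cap I_i|\le2\sqrt{C_0}\,\eps_i$. Put $I_{i-1}=I_i\setminus\B_k$. Then
\eqref{B5} gives \eqref{B6} for $i-1$, with the same constant $C_0$.

The last set $I^J=I_{i_0}$ satisfies
\[
|I^J|\ge J\ln2-2\sqrt{C_0}\sum_{i=1}^J\eps_i=J\ln2-o(J).
\]
Together with \eqref{B6} for $i=i_0$, this is \eqref{B3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Part (i) follows from the first assertion of Proposition \ref{flux}. For (ii),
whenever the datum $f+tg$ has two distinct solutions $u_t$ and $v_t$, consider
the nonempty open interval
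\[
\Big(\int_\Omega\arctan\min(u_t,v_t)\,dx,\
\int_\Omega\arctan\max(u_t,v_t)\,dx\Big).
\]
By (i) these intervals are pairwise disjoint, so there are at most countably
many of them.
\end{proof}

\section{Non-uniqueness results}

In this section $\lambda\equiv0$ and $A_p(\xi)=|\xi|^{p-2}\xi$. We show that the
range \eqref{range} cannot be enlarged, and hence that \eqref{RL} cannot be
dropped from Theorem \ref{thA}.

\begin{theorem}\label{thD}
Let $1<p\le2$. Let $\gamma\ge p-3/2$ if $p<N$, and $\gamma>1$ if $p=N=2$. For
every $\Omega$, every $\Gamma_d$ and every $\delta\in(0,1)$ there are
$f\in L^1(\Omega)$, functions $\Phi$ and $b$ satisfying \eqref{lip}, \eqref{H5}
and \eqref{H6}, and a Carath\'eodory field $\aop(x,\xi)$ with
\begin{gather}
|\aop(x,\xi)-A_p(\xi)|\le\delta|\xi|^{p-1},\label{C1}\\
\big(\aop(x,\xi)-\aop(x,\eta)\big)\cdot(\xi-\eta)
\ge\frac{p-1}2\,\frac{|\xi-\eta|^2}{(|\xi|+|\eta|)^{2-p}},\label{C2}
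\end{gather}
such that \eqref{P1}--\eqref{P3} has two distinct renormalized solutions. If
moreover $\gamma>p-3/2$, one can also arrange that, for every $\tau\in(0,1)$,
\begin{equation}\label{C3}
|\aop(x,t\xi)-\aop(x,\xi)|\le C_\tau|t-1|^\tau|\xi|^{p-1}
\qquad\text{for }|t-1|\le1/2 .
\end{equation}
\end{theorem}

\begin{remark}
The two solutions and their fluxes are supported in an arbitrarily small ball.
They therefore also solve the pure Neumann problem and have median zero. In
particular, when $3/2\le p\le2$, $p<N$ and the coefficient is only in
$L^{N/(p-1)}$, the bound on the growth exponent in Theorems 4.1 and 4.2 of the
arXiv version of \cite{BeGM} has to be read as a strict inequality.
\end{remark}

\begin{remark}
Two simpler examples, of the kind found in \cite{CC,BGM}, concern the other
hypotheses of Theorem \ref{thA}. In both, $\aop=A_p$, $f=0$, and $B_\rho$ is a
small ball about $0\in\Omega$. Quotients are taken to be $0$ where $w=0$.

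(a) \emph{The Osgood condition is optimal.} Let $p\le2$, and let $\omega$ be a
concave increasing modulus with $\int_0^1dt/\omega<\infty$. Let $W$ be the
inverse of $t\mapsto\int_0^tds/\omega$, and $w=W((\rho-|x|)^+)$, so that
$|Dw|=\omega(w)$. Take $v\in C_c^\infty(\Omega)$ with $v=x_1$ on $B_\rho$, and
\[
\Phi(x,s)=-A_p(Dv)-\big(A_p(Dv+Dw)-A_p(Dv)\big)
\min\Big(1,\frac{\omega(|s-v|)}{\omega(w)}\Big).
\]
Then $\Phi$ is bounded and has modulus $C\omega$ in $s$, and both $v$ and $v+w$
have zero flux.

(b) \emph{For $p>2$ non-degeneracy is needed.} Let
$w=((\rho-|x|)^+)^{(p-1)/(p-2)}$ and $\Phi(x,s)=-T_1(s)A_p(Dw)/w$. Then $\Phi$
is bounded and uniformly Lipschitz in $s$, and both $0$ and $w$ have zero flux.
\end{remark}

The proof of Theorem \ref{thD} uses the pyramid construction from the theory of
differential inclusions (see \cite{Ce}).

\begin{lemma}\label{pyr}
Let $U\subset\R^N$ be open and bounded, and let $G:U\to\R^N$ and
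$q,\eta:U\to(0,\infty)$ be continuous. There are countably many Lipschitz
functions $\phi_i\ge0$ on $\R^N$, whose supports $Q_i\subset U$ are compact,
disjoint and cover almost all of $U$, such that
\[
\phi_i\le\eta,\qquad q\le|D\phi_i|\le2q,\qquad|G\cdot D\phi_i|\le\eta
\qquad\text{a.e.\ in }Q_i .
\]
\end{lemma}

\begin{proof}
Given $x_0\in U$, choose a unit vector $\mathbf e$ with $G(x_0)\in\R\mathbf e$,
and consider the norm
$\|x\|=\frac32q(x_0)|x-(x\cdot\mathbf e)\mathbf e|+t|x\cdot\mathbf e|$, where
$t>0$. Almost everywhere its gradient $\xi$ satisfies
$|\xi|^2=\frac94q(x_0)^2+t^2$ and $|G(x_0)\cdot\xi|=t|G(x_0)|$. Choose first $t$
and then a ball $B\Subset U$ about $x_0$ so small that all these $\xi$ satisfy
$q\le|\xi|\le2q$ and $|G\cdot\xi|\le\eta$ throughout $B$.

Countably many such balls $B_l$ cover $U$. The open sets
$B_l\setminus\bigcup_{j<l}\overline{B_j}$ are disjoint and cover almost all of
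$U$. By Vitali's theorem, each of them is, up to a null set, a disjoint union of
closed balls $Q_i=\{\|x-x_i\|\le\rho_i\}$ for the corresponding norm, with
$\rho_i\le\inf_{B_l}\eta$. Take $\phi_i=(\rho_i-\|x-x_i\|)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
The first solution $v$ is radial and singular at the origin. The second is
$v+w$, with $w$ supported in a cone with vertex at the origin. The difference
$G$ of the fluxes will be divergence free. Outside an inner cone $U$ it points
in a direction in which $w$ increases, as monotonicity requires. It returns
through $U$, where the convection term compensates for it.

A dilation of the variables preserves $A_p$ and all the required properties, so
we assume that $\{|x|\le4\}\subset\Omega$. Since \eqref{lip} becomes weaker as
$\gamma$ increases, it suffices to treat three cases:
\[
\text{(I) }p<N,\ \gamma=p-\tfrac32;\quad
\text{(II) }p<N,\ p-\tfrac32<\gamma\le p-1;\quad
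\text{(III) }p=N=2,\ \gamma>1 .
\]
The number $\kappa\in(0,1/4)$ is small, depending on $N$, $p$ and $\gamma$; the
conditions on it appear in Step 5. The positive constants $c$, $C$, $\nu$, and
those implied by $\approx$, may change from line to line. They do not depend on
$x$ or on the parameter $\eps$ of Step 3.

\emph{Step 1. The first solution.} Let $\ell(r)=\ln(8/r)$. Take $\mu\ge0$ in
$C^1(0,\infty)$, with $\mu=\ell^{-\kappa}$ on $(0,2]$ and $\mu=0$ on
$[3,\infty)$. Put
\[
v(x)=\int_{|x|}^\infty\big(s^{1-N}\mu(s)\big)^{\frac1{p-1}}ds,\qquad
f(x)=|x|^{1-N}\mu'(|x|).
\]
Then $f\in L^1(\Omega)$, $-\diw A_p(Dv)=f$ away from $0$, and $v\to\infty$ at
$0$. Since $|Dv|^p=|x|^{1-N}\mu(|x|)|Dv|$, we have
$\int_{\{v<n\}}|Dv|^p\,dx\le C_\rho+C\mu(\rho)n$ for every $\rho\in(0,2)$. Hence
\begin{equation}\label{C4}
\int_{\{v<n\}}|Dv|^p\,dx=o(n).
\end{equation}

Write $x=(x_1,x')$, $r=x_1$ and $\theta=|x'|/x_1$, and let
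\[
\Cone=\{0<r<1,\ \theta<1\},\qquad U=\{0<r<\tfrac12,\ \theta<\tfrac12\}.
\]
From now on $\ell=\ell(r)$. Define
\[
K(r)=\big(r^{1-N}\ell^{-\kappa}\big)^{\frac{p-2}{p-1}},\qquad
A(r)=1+\int_r^1K(s)s^{N-3}\ell(s)^{-\kappa}ds .
\]
In $\Cone$ we have $|x|\approx r$, $v\ge c$,
$|Dv|^{p-1}\approx r^{1-N}\ell^{-\kappa}$, $K\approx|Dv|^{p-2}$, and
\begin{equation}\label{C5}
Kr^{N-2}=r^{\frac{N-p}{p-1}}\ell^{\frac{\kappa(2-p)}{p-1}}\le C .
\end{equation}
Furthermore
\begin{equation}\label{C6}
A\approx1\text{ and }v\approx r|Dv|\ \text{ if }p<N,\qquad
A\approx v\approx\ell^{1-\kappa}\ \text{ if }p=N=2 .
\end{equation}
Since $p\le2$, there is a constant $c_1$ such that, in $\Cone$,
\begin{equation}\label{C7}
|A_p(Dv+\eta)-A_p(Dv)|\le c_1K|\eta|\qquad\forall\eta\in\R^N .
\end{equation}

\emph{Step 2. A divergence-free field.} Put
\[
Y(t)=\max\big(1,(2-2t)^{-2/\kappa}\big),\qquad
X(r)=\ell\big(\min(r,\tfrac12)\big)Y(r),\qquad y=X(r)Y(\theta).
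\]
Then $y\ge\ell\ge1$ in $\Cone$, $y=\ell$ in $U$, and $y\to\infty$ at
$\partial\Cone$. Since $Y'=\frac4\kappa Y^{1+\kappa/2}$ on $(\frac12,1)$,
\begin{equation}\label{C8}
\frac cr\le|Dy|\le\frac Cr\,y^{1+\kappa/2}\ell^{-\kappa/2}
\qquad\text{a.e.\ in }\Cone .
\end{equation}
Let $Z(t)=t^\kappa$ in cases (I) and (III), and $Z(t)=e^{\kappa t}$ in case
(II). Set $W=e^{-Z}$, $z=Z(y)$ and $w_0=W(y)=e^{-z}$. In all cases
\begin{equation}\label{C9}
\ell+A+y+Z'(y)+1/Z'(y)+|Z''(y)|\le Cz^\nu .
\end{equation}
With $B(\theta)=\min(1,2\theta)^{N-1}$ and a constant $\Lambda>0$, define
\[
\psi=\Lambda y^{1+\kappa}|W'(y)|A(r)B(\theta),\qquad
\Psi=\frac{\psi\,x'}{|x'|^{N-1}},\qquad
G_1=\big(-\diw_{x'}\Psi,\ \partial_{x_1}\Psi\big).
\]
Where $\theta<1/2$, $\Psi$ is $x'$ times a function of $r$, so there is no
singularity on the axis, and $G_1$ is continuous in $U$. From \eqref{C5},
\eqref{C8} and \eqref{C9},
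\begin{equation}\label{C10}
|\Psi|/r+|D\Psi|+K|Dw_0|\le Cr^{1-N}z^\nu e^{-z}.
\end{equation}
Thus $w_0$ and $\Psi$, extended by zero outside $\Cone$, are locally Lipschitz
in $\R^N\setminus\{0\}$, and $\diw G_1=0$ there. In $\Cone$ we have
$G_1\cdot Dy=-r^{1-N}\theta^{2-N}(\psi_\theta y_r-\psi_ry_\theta)$, whence
\[
G_1\cdot Dw_0=\Lambda y^{1+\kappa}W'(y)^2\,r^{1-N}\theta^{2-N}
\big(AB'X'Y+|A'|BXY'\big),
\]
where $Y$ and $Y'$ are evaluated at $\theta$.

If $\theta>1/2$, then $B=1$, $B'=0$ and $XY'\ge y$. If $\theta<1/2<r$, then
$Y=1$, $Y'=0$, $X'\ge y$, and $\theta^{2-N}B'$, $A$, $K$, $r$, $\ell$ are all
comparable to $1$. In both regions
\[
G_1\cdot Dw_0\ge c\Lambda KW'(y)^2y^{2+\kappa}\ell^{-\kappa}r^{-2},
\]
with $c$ independent of $\Lambda$. By \eqref{C8} we can fix $\Lambda$ so that
\begin{equation}\label{C11}
G_1\cdot Dw_0\ge(c_1+1)K|Dw_0|^2\qquad\text{a.e.\ in }\Cone\setminus U .
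\end{equation}

\emph{Step 3. The second solution.} In $U$ we have $|Dw_0|=|W'(\ell)|/r$ and
$|G_1\cdot Dw_0|\le C\ell^{1+\kappa}W'(\ell)^2Ar^{-N}$. Put
\[
q=\Lambda_1|W'(\ell)|\big(\ell^{1+\kappa}Ar^{-N}/K\big)^{1/2}.
\]
By \eqref{C5} we can fix $\Lambda_1$ so that $2|Dw_0|\le q$ and
$|G_1\cdot Dw_0|\le Kq^2$ in $U$. Apply Lemma \ref{pyr} to $G_1$, $q$ and
$\eta=\min(w_0,Kq^2)$, and let $w_1=w_0+\sum_i\phi_i$. Outside any neighbourhood
of the origin $q$ is bounded, so $w_1$ is locally Lipschitz in
$\R^N\setminus\{0\}$. We have $w_0\le w_1\le2w_0$ and, a.e.\ in $U$,
\begin{equation}\label{C12}
|Dw_0|\le q/2\le|Dw_1|\le3q,\qquad G_1\cdot Dw_1\ge-2Kq^2\ge-8K|Dw_1|^2 .
\end{equation}

For a small $\eps>0$ let $w=\eps w_1$, $u=v+w$, $G=\eps G_1$, and
\[
P=-(c_1+9)K\,Dw\,\one_U,\qquad H=G-P-\big(A_p(Du)-A_p(Dv)\big).
\]
By \eqref{C7}, \eqref{C8}, \eqref{C11} and \eqref{C12},
\begin{equation}\label{C13}
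H\cdot Dw\ge K|Dw|^2>0\qquad\text{a.e.\ in }\Cone .
\end{equation}
By \eqref{C5} and \eqref{C9}, $Kq$ is also bounded by the right-hand side of
\eqref{C10}. Therefore
\begin{equation}\label{C14}
|H|+K|Dw|\le C\eps z^\nu e^{-z}|Dv|^{p-1}\le C\eps|Dv|^{p-1}.
\end{equation}
We take $\eps$ so small that $w\le1$ and $|Dw|\le|Dv|/4$.

\emph{Step 4. The operator.} Let $\aop(x,\xi)=A_p(\xi)+M(x,\xi)$, where $M=0$
for $x\notin\Cone$ and
\[
M(x,\xi)=H\;T_1\Big(\frac{H\cdot(\xi-Dv)}{H\cdot Dw}\Big)\,
h_1\Big(\frac{4|\xi-Dv|}{|Dv|}\Big)\qquad\text{for a.e.\ }x\in\Cone .
\]
Then $M(x,Dv)=0$ and $M(x,Du)=H$. On the support of $M(x,\cdot)$ we have
$|Dv|/2\le|\xi|\le3|Dv|/2$, so \eqref{C14} gives \eqref{C1} for small $\eps$.

Let $\xi_t=\eta+t\zeta$ with $\zeta=\xi-\eta$. When we differentiate
$M(x,\xi_t)\cdot\zeta$, the term containing $T_1'$ is nonnegative by
\eqref{C13}. The other term vanishes outside the support of the cut-off, and on
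this support its modulus is at most
$4|H||\zeta|^2/|Dv|\le C\eps|\xi_t|^{p-2}|\zeta|^2$. Hence
\[
\frac d{dt}\,\aop(x,\xi_t)\cdot\zeta\ge(p-1-C\eps)|\xi_t|^{p-2}|\zeta|^2
\quad\text{for a.e.\ }t .
\]
For small $\eps$, integration over $(0,1)$ gives \eqref{C2}.

In cases (II) and (III), \eqref{C5} shows that $1/(Kr^{N-2})\le Cz^\nu$. Indeed
$z\ge r^{-\kappa}$ in case (II), and $Kr^{N-2}=1$ in case (III). Also
$|Dw|\ge\eps|Dw_0|\ge c\eps z^{-\nu}e^{-z}/r$, so \eqref{C14} gives
$|H|\le Cz^\nu K|Dw|$. By \eqref{C13}, the Lipschitz constant of $M(x,\cdot)$ is
at most
\[
\frac{|H|^2}{K|Dw|^2}+\frac{4|H|}{|Dv|}\le Cz^\nu K .
\]
Combining this with \eqref{C14}, we get for $|t-1|\le1/2$
\[
|M(x,t\xi)-M(x,\xi)|\le Cz^\nu\min(e^{-z},|t-1|)\,|\xi|^{p-1}.
\]
Since $z^\nu e^{-(1-\tau)z}$ is bounded, \eqref{C3} follows.

\emph{Step 5. The convection term.} Let $\Phi=0$ and $b=0$ outside $U$. In $U$
put
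\[
\Phi(x,s)=P\Big(1-\frac{|s-u|}w\Big)^+,\qquad
b=\frac{Kq}{w_0v^\gamma}\approx
Z'(\ell)\big(K\ell^{1+\kappa}Ar^{-N}\big)^{1/2}v^{-\gamma}.
\]
Then $\Phi(x,v)=0$, $\Phi(x,u)=P$ and $|P|\le Cbv^\gamma w$.

We check \eqref{H6}. If $p<N$, then \eqref{C6} gives $K\approx(v/r)^{p-2}$ and
$r^{-N}\approx v^{p-1}r^{-p}\ell^\kappa$, so that
\[
b\approx Z'(\ell)\,\ell^{\frac12+\kappa}\,r^{1-p}\,v^{p-\frac32-\gamma}.
\]
In case (I) this reads $b\approx r^{1-p}\ell^{2\kappa-1/2}$. It belongs to
$L^{N/(p-1)}(U)$ if $(\frac12-2\kappa)N>p-1$, which holds for small $\kappa$
because $N>2(p-1)$. In case (II) we have $Z'(\ell)\approx r^{-\kappa}$ and
$v\ge cr^{-(N-p)/(2p-2)}$. So for small $\kappa$ we get
$b\le Cr^{1-p+\kappa}$, which belongs to $L^{N/(p-1)}(U)$. In case (III),
$b\approx r^{-1}\ell^{\kappa-\gamma(1-\kappa)}$ and
\[
\int_U(1+b)^2\ln(1+b)\,dx
\le C+C\int_0^{1/2}\ell^{\,1+2\kappa-2\gamma(1-\kappa)}\frac{dr}r .
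\]
This is finite if $\gamma(1-\kappa)>1+\kappa$, which holds for small $\kappa$.

The function $v^{\gamma-p+1}w$ is bounded in $U$. In cases (I) and (II) this is
because $\gamma\le p-1$, and in case (III) because $v\le Cz^\nu$. As
$\Phi(x,\cdot)$ is supported in $[v,v+2]$, \eqref{H5} holds once $b$ is
multiplied by a constant. Next,
\[
|\Phi(x,s)-\Phi(x,t)|\le Cbv^\gamma\min(1,|s-t|).
\]
The left-hand side vanishes unless $s$ or $t$ lies in $[v,v+2]$. In that case
$v\le1+|s|+|t|\le Cv(1+|s-t|)$, and since $\gamma>-1$ we get
$v^\gamma\le C(1+|s|+|t|)^\gamma(1+|s-t|)$. This proves \eqref{lip}.

\emph{Step 6. Conclusion.} By construction,
\[
F_v=A_p(Dv),\qquad F_u=A_p(Du)+H+P=A_p(Dv)+G .
\]
So $-\diw F_u=-\diw F_v=f$ in $\Omega\setminus\{0\}$. The functions $u$, $v$,
$f$ and both fluxes vanish for $|x|\ge3$. Away from $0$, the functions $u$ and
$v$ are locally Lipschitz, and $f$ and the fluxes are locally bounded. Both $u$
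and $v$ tend to $+\infty$ at $0$. Hence their truncations are Lipschitz, and the
test functions $h(u)\varphi$ and $h(v)\varphi$ vanish near $0$. This gives
\eqref{D2}. Finally $\{u<n\}\subset\{v<n\}$ and $|Du|\le2|Dv|$, so \eqref{D1}
follows from \eqref{C1} and \eqref{C4}. Thus $u$ and $v$ are renormalized
solutions with the same datum, and $u>v$ in $\Cone$.
\end{proof}

\end{document}
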